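\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Closed Range at a Single Form Level]{Closed Range at a Single Form Level: Necessary and Sufficient Conditions}
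\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize closed range of $\dbar$ at a single form level on domains in $\C^n$ whose Levi form may degenerate and change signature. For a family of regular sublevel sets of a $C^3$ function, $\dbar$ has closed range on smooth functions on every member if and only if no member has a strictly pseudoconvex boundary point across which all holomorphic functions extend. For a smooth complete circular domain we treat every level $q$: the range is closed exactly when Demailly's $q$th Morse inequality for the Levi form is an equality.

As applications, we determine the strictly star-shaped domains with $H^{0,1}=0$, we characterize closed range estimates at level $n-2$, and we give examples that admit no strong closed range estimates.
\end{abstract}

\maketitle

\section{Introduction}

The theories of H\"ormander \cite{Hor65} and of Andreotti and Grauert \cite{AnGr62} both deduce closed range of $\dbar$ from the signs of the eigenvalues of the Levi form. In the $L^2$ setting, the usual goal is a basic estimate
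\begin{equation}\label{eq:basic}
\norm{u}^2\le C\big(\|\dbar u\|^2+\|\dbar^*u\|^2\big)
\end{equation}
for $(0,q)$-forms $u\in\Dom(\dbar)\cap\Dom(\dbar^*)$. It has been established, sometimes up to a finite dimensional space, under $Z(q)$ and several weaker conditions \cite{Hor65,Sha85,HaRa15,CHR24}. Harrington and Raich \cite{HaRa19} observed that the known proofs yield a family of \emph{strong closed range estimates}. They showed that such a family forces a dichotomy on each boundary component: the Levi form has at least $n-q$ nonnegative eigenvalues everywhere, or at least $q+1$ nonpositive eigenvalues everywhere.

The estimate \eqref{eq:basic} controls two consecutive operators and also kills the cohomology between them. In this paper, we ask when \emph{one} operator has closed range. We say that $\dbar$ has closed range at level $q$ if its image on $(0,q)$-forms is closed among the $(0,q+1)$-forms. Unless we mention $L^2$, this refers to smooth forms, so it means that $H^{0,q+1}$ is Hausdorff.

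The characterizations that we know of concern domains in $\C^2$, or assume that the cohomology vanishes in all intermediate degrees. They lead to pseudoconvex domains with pseudoconvex holes \cite{Tra86,LaSh13,CLS16,FLS16}. In every dimension, H\"ormander \cite[Theorem 3.5.1]{Hor65} proved that $L^2$ closed range at level $0$ makes the Bergman kernel blow up at each strictly pseudoconvex boundary point. Our first theorem is a converse: the behavior of holomorphic functions at these points is the only obstruction. Our second theorem gives a numerical criterion at every level on circular domains. Both conditions are global. They are complex analogues of tightness, or minimal total absolute curvature, in the sense of Chern and Lashof \cite{ChLa57} and Kuiper \cite{Kui70}.

The proofs have two steps. A holomorphic Morse inequality, in the spirit of Demailly \cite{Dem85} and Berman \cite{Ber04}, shows that closed range can fail at frequency $k$ only on a space whose dimension is a small fraction of $k^n$. We then use translations and multiplication by exponentials, which commute with $\dbar$, to show that a single failure would generate a larger space than this. The second step is a quantitative version of Bernstein's inequality for modules over the Weyl algebra \cite{Ber72}. Laufer \cite{Lau75} used the same algebra to prove that a Dolbeault group of an open subset of a Stein manifold is zero or infinite dimensional.

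We state our results below and fix notation in Section \ref{sec:notation}. Sections \ref{sec:sufficient} and \ref{sec:necessary} prove the two directions of the first theorem, Section \ref{sec:circular} treats circular domains, and Section \ref{sec:apps} contains the applications.

\subsection{Statements of the Main Results}
Throughout, $n\ge2$. A boundary point $p$ of an open set $D\subset\C^n$ is an \emph{extension point} if there is a ball $B$ centered at $p$ such that $h|_{B\cap D}$ extends holomorphically to $B$ for every $h\in\OO(D)$. We call an open set with $C^2$ boundary \emph{tight} if none of its strictly pseudoconvex boundary points is an extension point. Nothing is required of the other boundary points.

\begin{thm}\label{thm:main}
Let $\Om_c=\{\rho<c\}$, $c\in\I$, be a $C^3$ family of bounded open sets in $\C^n$, as in Definition \ref{defn:family} below. The following are equivalent:
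\begin{enumerate}
\item For every $c\in\I$, the operator $\dbar:C^\infty(\Om_c)\to C^\infty_{0,1}(\Om_c)$ has closed range.
\item For every $c\in\I$, the set $\Om_c$ is tight.
\item For all $a<b$ in $\I$, there is a constant $C_{a,b}$ such that
\[
\inf_{h\in\OO(\Om_a)}\norm{u-h}_{L^2(\Om_a)}\le C_{a,b}\|\dbar u\|_{L^2(\Om_b)}
\]
for all $u\in L^2(\Om_b)\cap\Dom(\dbar)$.
\end{enumerate}
In this case we may take $C_{a,b}=\exp\big(C_J(b-a)^{-40n}\big)$ for $a,b$ in a compact interval $J\subset\I$.
\end{thm}

\begin{rem}
Tightness of one boundary does not suffice in general, which is why the theorem concerns a family. A ball in $\C^2$ with a closed worm domain \cite{DiFo77} removed is tight. Its group $H^{0,1}$ is not Hausdorff, because by a theorem of Trapani (see \cite[Section 1]{FLS16}) that would make the closed worm holomorphically convex.
\end{rem}

A domain is \emph{strictly star-shaped} if it is bounded, contains $0$, and each ray from $0$ meets its boundary exactly once and transversally. For these domains one boundary does suffice.

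\begin{cor}\label{cor:star}
Let $\Om\subset\C^n$ be a strictly star-shaped domain with $C^3$ boundary. Then $H^{0,1}(\Om)=0$ if and only if $\Om$ is tight. In particular, every first Cousin problem on such a tight domain is solvable.
\end{cor}

By duality, we also obtain a criterion at level $n-2$.

\begin{cor}\label{cor:dual}
A $C^3$ family $\{\Om_c\}_{c\in\I}$ admits closed range estimates at level $n-2$, as in Definition \ref{defn:estimates} below, if and only if $\C^n\setminus\overline\Om_c$ is tight for every $c\in\I$.
\end{cor}

The estimates at level $n-1$ always hold. Thus in $\C^3$, Theorem \ref{thm:main} and Corollary \ref{cor:dual} decide the closed range estimates at each level separately.

Next, let $\Om=\{\rho<1\}$ be a \emph{smooth complete circular domain}. This means that $\rho$ is smooth and positive on $\C^n\setminus\{0\}$ and $\rho(tz)=|t|\rho(z)$ for $t\in\C$. The function $\rho$ defines a hermitian metric on $\OO(1)\to\PP=\PP^{n-1}$ with Chern form $\gamma=\frac i\pi\ddbar\log\rho$. Up to a positive factor, $\gamma$ at $[z]$ is the Levi form of $\partial\Om$ at $z$. Let $\PP(j)$ be the set on which $\gamma$ is nondegenerate with exactly $j$ negative eigenvalues. Let $\tau_k$ be the smallest positive singular value of $\dbar$ acting on $\OO(k)$-valued $(0,q)$-forms on $\PP$.

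\begin{thm}\label{thm:circular}
Let $\Om\subset\C^n$ be a smooth complete circular domain and $0\le q\le n-2$. The following are equivalent:
\begin{enumerate}
\item $\dbar:C^\infty_{0,q}(\Om)\to C^\infty_{0,q+1}(\Om)$ has closed range.
\item $H^{0,q+1}(\Om)=0$.
\item $\displaystyle\int_{\PP(0)\cup\cdots\cup\PP(q)}\gamma^{n-1}=1$.
\item $\liminf_{k\to\infty}k^{-1}\log\tau_k\ge0$.
\end{enumerate}
\end{thm}

The vanishing of each Dolbeault group of $\Om$ is therefore decided by one integral of the Levi determinant. Condition (3) is the case of equality in Demailly's strong Morse inequality. The equivalence of (3) and (4) says that exponentially small singular values occur precisely when that inequality is strict. Such singular values were studied in one complex dimension by Sj\"ostrand and Vogel \cite{SjVo23}.

\begin{rem}
The proofs show that tightness, and condition (3) of Theorem \ref{thm:circular}, are also necessary for closed range in $L^2(\Om)$ at the corresponding level. We do not claim that they are sufficient for it: our $L^2$ estimates require an arbitrarily small loss of domain. At the levels $1\le q\le n-3$ we treat only circular domains.
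\end{rem}

\section{Notation}\label{sec:notation}

\subsection{$L^2$ spaces}
We write $\norm{u}^2_{D,\vp}=\int_D|u|^2e^{-\vp}\,dV$ and omit $\vp$ when it is zero. The Bergman space of $D$ is $A^2(D)$. For a $(0,q)$-form $u$, we set
\[
d_D(u)=\inf\{\norm{u-f}_D:f\in L^2_{0,q}(D),\ \dbar f=0\}.
\]

\subsection{Estimates for the $\dbar$-operator}
\begin{defn}\label{defn:family}
Let $U\subset\C^n$ be open, $\rho:U\to\mathbb R$ continuous, and $\I$ an open interval. The sets $\Om_c=\{\rho<c\}$, $c\in\I$, form a \emph{$C^3$ family} if each is relatively compact in $U$ and $\rho$ is $C^3$ with no critical points on $\rho^{-1}(\I)$.
\end{defn}

\begin{defn}\label{defn:estimates}
A $C^3$ family \emph{admits closed range estimates at level $q$} if for all $a<b$ in $\I$ there is a constant $C$ such that $d_{\Om_a}(u)\le C\|\dbar u\|_{\Om_b}$ for all $u\in L^2_{0,q}(\Om_b)\cap\Dom(\dbar)$.
\end{defn}

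Suppose that $\dbar$ has closed range on $C^\infty_{0,q}(D)$. By the open mapping theorem, for each compact $K\subset D$ there are a compact $K'\subset D$ and constants $C,N$ such that every $u\in C^\infty_{0,q}(D)$ satisfies
\begin{equation}\label{eq:open}
\inf\{\norm{u-f}_K:f\in C^\infty_{0,q}(D),\ \dbar f=0\}\le C\|\dbar u\|_{C^N(K')}.
\end{equation}

\subsection{Envelopes of holomorphy}
The envelope $\pi:X\to\C^n$ of a bounded open set $D$ is the disjoint union of the envelopes of its components. It is a Stein Riemann domain containing $D$, and $\pi(X)$ lies in the convex hull of $D$. A Riemann domain is Stein if and only if minus the logarithm of its boundary distance is plurisubharmonic. See \cite[Section 5.4]{Hor90} for these facts.

We use the following form of H\"ormander's estimate, which is \cite[Th\'eor\`eme 5.1]{Dem82} for the weight $\psi+|\pi|^2$. Let $\psi\in C^2(X)$ be plurisubharmonic. Let $f$ be a $\dbar$-closed $L^2$ $(0,1)$-form with compact support, on which the eigenvalues of the complex Hessian of $\psi$ are at least $E>0$. Then there is a function $v$ with
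\begin{equation}\label{eq:Hormander}
\dbar v=f,\qquad \norm{v}^2_{X,\psi}\le CE^{-1}\norm{f}^2_{X,\psi},
\end{equation}
where $C$ depends only on $\sup_D|z|$.

\section{Sufficient Conditions for Closed Range}\label{sec:sufficient}

\subsection{Removing an exceptional subspace}
Fix an integer $m\ge1$. Let $\omega=e^{2\pi i/m}$ and $\Gamma=\{g\in\Z^{2n}:|g|_\infty\le2m\}$. We write $g=(j,l)$ and $g'=(j',l')$ with $j,l,j',l'\in\Z^n$.

\begin{lem}\label{lem:rank}
Given $\phi:\Gamma+\Gamma\to\C$, define a matrix on $\Gamma\times\Gamma$ by $M(g,g')=\omega^{j\cdot l'}\phi(g+g')$. If $M=M_0+M_1$ and the rank of $M_0$ is less than $m^n$, then
\[
|\phi(0)|\le2m^{2n}\norm{M_1},
\]
where $\norm{M_1}$ is the operator norm on $\ell^2(\Gamma)$.
\end{lem}

\begin{proof}
Define an associative product on finitely supported functions on $\Z^{2n}$ by $\delta_g*\delta_{g'}=\omega^{j\cdot l'}\delta_{g+g'}$. Both $\norm{x*y}_2$ and $\norm{y*x}_2$ are at most $\norm{x}_1\norm{y}_2$. If we extend $\phi$ linearly and regard matrices as bilinear forms, then $M(x,y)=\phi(x*y)$.

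Let $G=\{0,\dots,m-1\}^{2n}$ and $G'=-(G+G)$, and set
\[
X_0=\{x\in\C^G:M_0(x,\cdot)=0\},\qquad Y_0=\{y\in\C^{G'}:M_0(\cdot,y)=0\}.
\]
Each has codimension less than $m^n$. Since $\dim\C^G=m^{2n}$, there is a nonzero $c\in\C^G$ with $\phi(x*c*y)=0$ for all $x\in X_0^\perp$ and $y\in Y_0^\perp$. Normalize it so that $c(h_0)=1=\max|c|$ for some $h_0=(s_0,t_0)\in G$.

Let $x\in\C^G$ and $y\in\C^{G'}$ have orthogonal projections $x_0$ and $y_0$ on $X_0$ and $Y_0$. Because $G+G$ and $G+G'$ lie in $\Gamma$,
\[
\phi(x*c*y)=M_1(x_0,c*y)+M_1\big((x-x_0)*c,y_0\big).
\]
Hence $|\phi(x*c*y)|\le2m^{2n}\norm{M_1}\norm{x}_2\norm{y}_2$.

Now take $x=\delta_g$ and $y=\delta_{-g-h_0}$ with $g=(j,l)\in G$. Up to a factor of modulus one, $\phi(x*c*y)$ equals
\[
\sum_{h=(s,t)\in G}c(h)\,\omega^{j\cdot(t-t_0)-(l+t_0)\cdot(s-s_0)}\phi(h-h_0).
\]
The average of this sum over $g\in G$ is $\phi(0)$, which proves the lemma.
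\end{proof}

The next result says that a closed range estimate that holds off a subspace of dimension less than $m^n$ holds everywhere, at a cost that is only exponential in $m$. Fix $\alpha,\beta>0$ and put $\mathcal N_U(u)=\alpha\norm{u}+\beta\|\dbar u\|$. Here the norms are either both $L^2(U)$ norms or both supremum norms on $U$. In the second case we consider only $C^1$ forms.

\begin{prop}\label{prop:amplify}
Let $U_0\subset U_1\subset U_2\subset U_3\subset B(0,R)$ be open sets with $U_0+\overline{B(0,\delta)}\subset U_1$ and $U_2+\overline{B(0,\delta)}\subset U_3$. Suppose that every finite dimensional space of $(0,q)$-forms on which $\mathcal N_{U_2}$ is finite has a subspace of codimension less than $m^n$ on which $d_{U_1}\le\mathcal N_{U_2}$. Then every $(0,q)$-form $u$ on $U_3$ satisfies
\[
d_{U_0}(u)\le e^{C_nmR/\delta}\,\mathcal N_{U_3}(u).
\]
\end{prop}

\begin{proof}
Let $\delta'=\delta/(2\sqrt n)$ and define
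\[
(W_gu)(z)=e^{2\pi i\,l\cdot z/\delta'}\,u(z+\delta'j/m).
\]
These operators commute with $\dbar$, and $W_gW_{g'}=\omega^{j\cdot l'}W_{g+g'}$. For $g\in\Gamma$, the translation has length at most $\delta$ and the multiplier is bounded on $B(0,R)$ by $\Lambda=e^{8\pi nmR/\delta}$. Therefore
\[
d_{U_0}(W_gv)\le\Lambda\,d_{U_1}(v),\qquad \mathcal N_{U_2}(W_gu)\le\Lambda\,\mathcal N_{U_3}(u).
\]

Choose a linear functional $F$ on $L^2_{0,q}(U_0)$ with $|F|\le d_{U_0}$ and $F(u)=d_{U_0}(u)$. Set $\phi(g)=F(W_gu)$, so that $M(g,g')=F(W_gW_{g'}u)$. We apply the hypothesis to the span of the forms $W_{g'}u$, $g'\in\Gamma$. This gives a subspace $Y\subset\C^\Gamma$ of codimension less than $m^n$ such that
\[
|M(\delta_g,y)|\le\Lambda^2\norm{y}_1\mathcal N_{U_3}(u)\qquad\text{for }g\in\Gamma,\ y\in Y.
\]
Let $M_1$ be the composition of $M$ with the orthogonal projection onto $Y$. Then $M-M_1$ has rank less than $m^n$, and $\norm{M_1}\le|\Gamma|\Lambda^2\mathcal N_{U_3}(u)$. Since $R\ge\delta$, Lemma \ref{lem:rank} gives the result.
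\end{proof}

\subsection{A Morse inequality}
The following lemma is a quantitative form of Demailly's localization argument \cite{Dem85}. Write $\mu_1\le\dots\le\mu_n$ for the eigenvalues of the complex Hessian of $\vp$. Given $E>0$, put
\[
\Delta(p)=\prod_{j=1}^n(|\mu_j(p)|+E)\quad\text{if }\mu_1(p)\ge-E,\qquad\Delta(p)=0\quad\text{otherwise.}
\]

\begin{lem}\label{lem:count}
Let $K\subset\C^n$ be compact, $A>0$, and $r=A^{-1/3}$. Let $\vp$ be a $C^3$ function whose third derivatives are bounded by $A$ on the $r$-neighborhood of $K$. If $E\ge C_nA^{2/3}$, then $L^2(K)$ has a subspace of codimension at most
\[
4\int_K\sup\{\Delta(p):p\in K,\ |p-z|<r\}\,dV(z)
\]
in which every $v\in W^1(\C^n)$ supported in $K$ satisfies $E\norm{v}_{K,\vp}^2\le4\|\dbar v\|_{K,\vp}^2$.
\end{lem}

\begin{proof}
Put $f=ve^{-\vp/2}$ and $\dbar_\vp=\dbar+\frac12\dbar\vp$, so that $\|\dbar v\|_{K,\vp}=\|\dbar_\vp f\|$. Choose points $p_\nu\in K$ and cutoff functions $\chi_\nu$ supported in $B(p_\nu,r)$ such that $\sum\chi_\nu^2=1$ and $\sum|\nabla\chi_\nu|^2\le Cr^{-2}$ on $K$. Let $\vp_\nu$ be the second order Taylor polynomial of $\vp$ at $p_\nu$. Since $|\nabla(\vp-\vp_\nu)|\le CAr^2$ on $B(p_\nu,r)$,
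\begin{equation}\label{eq:IMS}
\sum_\nu\|\dbar_{\vp_\nu}(\chi_\nu f)\|^2\le2\|\dbar_\vp f\|^2+CA^{2/3}\norm{f}^2 .
\end{equation}

Let $\Pi_\nu$ be the spectral projection of $\dbar_{\vp_\nu}^*\dbar_{\vp_\nu}$ on $L^2(\C^n)$ for the interval $[0,E]$. Conjugation by a unimodular function removes the pluriharmonic part of $\vp_\nu$. After a unitary change of coordinates, the operator is then a sum of $n$ Landau Hamiltonians in separate variables. The one with parameter $\mu\neq0$ has the levels $\max(-\mu,0)+j|\mu|$, $j\ge0$, each with density $|\mu|/\pi$. For $\mu=0$ it is $-\partial^2/\partial z\partial\bar z$. In either case its density of states in $[0,E]$ is at most $(|\mu|+E)/\pi$, and it is zero if $\mu<-E$. It follows that $\tr(\chi\Pi_\nu\chi)\le\Delta(p_\nu)\int\chi^2\,dV$ for real $\chi$.

Consider the nonnegative operator $S=\sum\chi_\nu\Pi_\nu\chi_\nu$ on $L^2(K)$. It has at most $4\tr S$ eigenvalues larger than $\frac14$, and $4\tr S$ is at most the number in the statement. If $f$ is orthogonal to the corresponding eigenfunctions, then
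\[
E\norm{f}^2\le\sum_\nu\|\dbar_{\vp_\nu}(\chi_\nu f)\|^2+E(Sf,f)\le2\|\dbar_\vp f\|^2+\Big(CA^{2/3}+\frac E4\Big)\norm{f}^2
\]
by \eqref{eq:IMS}. We may absorb the last term.
\end{proof}

\subsection{Estimates on tight families}
We begin with the only consequence of tightness that we need.

\begin{lem}\label{lem:closed}
Let $D$ be a bounded open set with $C^1$ boundary and envelope $X$. If $F$ is relatively closed in $D$ and $\overline F\cap\partial D$ contains no extension point, then $F$ is closed in $X$.
\end{lem}

\begin{proof}
Suppose that $x_j\in F$ converges to $x\in X\setminus F$. Then $p=\pi(x)$ lies in $\overline F\cap\partial D$. Choose a ball $B$ centered at $p$ such that $B\cap D$ is connected and $\pi$ has a section over $B$ through $x$. This section agrees with the inclusion $D\subset X$ at $x_j$ for large $j$, and hence on $B\cap D$. Every $h\in\OO(D)$ extends to $X$, so $p$ is an extension point, a contradiction.
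\end{proof}

\begin{prop}\label{prop:step}
Let $\{\Om_c\}_{c\in\I}$ be a $C^3$ family of tight sets and $J\subset\I$ a compact interval. There is a constant $C_0$ such that, for all $a<b$ in $J$ and all integers $k\ge C_0(b-a)^{-40n}$,
\[
d_{\Om_a}(u)\le e^{-3k/4}\norm{u}_{\Om_b}+e^{k/4}\|\dbar u\|_{\Om_b}
\]
for all $u\in L^2(\Om_b)\cap\Dom(\dbar)$.
\end{prop}

\begin{proof}
Constants denoted by $C$ depend only on $\rho$ and $J$. Put
\[
\ell=b-a,\quad\eps=c_1\ell^{2n},\quad\sigma=\eps^4,\quad\lambda=16k/\ell,\quad E=\eps\lambda,
\]
where $c_1>0$ is small and depends only on $\rho$ and $J$. Once $c_1$ is fixed, we choose $C_0$ so that $\lambda\ge\eps^{-20}$. For $a+\ell/4\le s\le b-\ell/2$, define
\[
D_s=\Om_{s+\sigma},\qquad t=(\rho-s)/\sigma,\qquad\vp_s=\lambda\sigma\,t_+^4,
\]
where $t_+=\max(t,0)$.

\textbf{Step 1:} Fix $s$, write $D=D_s$ and $\vp=\vp_s$, and take all norms in $L^2(D,\vp)$. Consider the functions $w\in\Dom(\dbar)$ that are orthogonal to $A^2(D)$, and put $Q(w)=\norm{w}^2+\|\dbar w\|^2$. We claim that, on a subspace of codimension at most $N_0=\lceil C\eps\lambda^n\rceil$,
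\begin{equation}\label{eq:layer}
\int_{\{t<1/2\}}|w|^2e^{-\vp}\,dV\le\frac1{100}Q(w).
\end{equation}

In the layer $\{0<t<1\}$, the complex Hessian of $\vp$ is
\begin{equation}\label{eq:hessian}
4\lambda t^3\Big(\ddbar\rho+\frac3{t\sigma}\,\partial\rho\wedge\dbar\rho\Big).
\end{equation}
Let $\kappa$ be the least eigenvalue of $\ddbar\rho$ on $\ker\partial\rho$; it is a Lipschitz function. Since the second term in \eqref{eq:hessian} has rank one, the min-max principle gives
\begin{equation}\label{eq:eigen}
\mu_1\le4\lambda t^3\kappa,\qquad|\mu_j|\le C\lambda\ \text{ for }j<n,\qquad|\mu_n|\le C\lambda/\sigma .
\end{equation}
The third derivatives of $\vp$ are bounded on $D$ by $A=C\lambda\sigma^{-2}$. From $\lambda\ge\eps^{-20}$, we see that $A^{2/3}/E$ and $A^{-1/3}/\sigma$ are small when $\eps$ is small.

Let $\zeta$ be a cutoff function in $t$ that equals $1$ for $t\le\frac12$ and $0$ for $t\ge\frac34$. Let $\theta$ be a cutoff function in $\mu_1/E$ that equals $0$ for $\mu_1\le5E$ and $1$ for $\mu_1\ge8E$. Both are Lipschitz, with
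\[
|\nabla\zeta|+|\nabla\theta|\le C(\sigma^{-1}+A/E)\le C\eps^{-9}.
\]
We estimate $(1-\theta)\zeta w$ and $\theta\zeta w$ separately.

The first function is supported in $K=\{t\le\frac34,\ \mu_1\le8E\}$. At the points of $K$ with $t\le0$ we have $\Delta=E^n$. At the other points of $K$, either $\Delta=0$ or $|\mu_1|\le8E$, so $\Delta\le C\eps\lambda^n/\sigma$ by \eqref{eq:eigen}. The $A^{-1/3}$-neighborhood of the layer has volume at most $C\sigma$. By Lemma \ref{lem:count}, after imposing $N_0$ linear conditions on $w$ we obtain
\begin{equation}\label{eq:degenerate}
\norm{(1-\theta)\zeta w}^2\le CE^{-1}\eps^{-18}Q(w)\le C\eps\,Q(w).
\end{equation}

For the second function, we construct a weight on the envelope $X$ of $D$. Choose a smooth function $0\le\psi\le1$ near the layer that equals $0$ where $\kappa\ge\eps$, equals $1$ where $\kappa\le\eps/2$, and satisfies $|\nabla^j\psi|\le C\eps^{-j}$ for $j=1,2$. On $D$, set
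\[
\tilde\rho=\rho-\sigma\psi,\qquad\tilde\vp=\lambda\sigma\big((\tilde\rho-s)/\sigma\big)_+^4,
\]
with $\tilde\vp=0$ on $\Om_s$. Then $0\le\tilde\vp\le\vp$, and $\tilde\vp=\vp$ where $\kappa\ge\eps$. Since $\rho<s+\sigma$ on $D$, we have $\tilde\vp=0$ where $\kappa\le\eps/2$.

The functions $\tilde\rho$ and $\rho$ differ by at most $C\eps^2$ in $C^2$. Hence $\ddbar\tilde\rho$ is at least $\eps/4$ on $\ker\partial\tilde\rho$ wherever $\tilde\vp>0$. In formula \eqref{eq:hessian} for $\tilde\vp$, the coefficient of the rank one term is at least $3\eps^{-4}$, so $\tilde\vp$ is plurisubharmonic. The closure of $\supp\tilde\vp$ meets $\partial D$ only at strictly pseudoconvex points. Because $D$ is tight, Lemma \ref{lem:closed} shows that the extension of $\tilde\vp$ by zero is a $C^2$ plurisubharmonic function on $X$.

Put $\eta=\theta\zeta$. This function has compact support in $D$. On its support $\mu_1\ge5E$, so $\kappa>\eps$ by \eqref{eq:eigen}, and $\tilde\vp=\vp$ nearby. By \eqref{eq:Hormander}, there is a solution of $\dbar v=\dbar(\eta^2w)$ on $X$ with
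\[
\norm{v}^2\le\norm{v}^2_{X,\tilde\vp}\le CE^{-1}\|\dbar(\eta^2w)\|^2\le C\eps\,Q(w).
\]
Now $\eta^2w-v\in A^2(D)$, so $\norm{\eta w}^2=(w,v)\le C\eps^{1/2}Q(w)$. Together with \eqref{eq:degenerate}, this proves \eqref{eq:layer} when $c_1$ is small.

\textbf{Step 2:} We now move the layer inward and keep track of volumes, as in Horn's inequality for singular values and in \cite{BeBo10}. For $0\le i\le4k$, let $s_i=b-\ell/2-i/\lambda$, so that $s_{4k}=a+\ell/4$. Let $\norm{\cdot}_i$ denote the norm of $L^2(D_{s_i},\vp_{s_i})$. Set $U_1=\Om_{a+\ell/4}$ and $U_2=\Om_{b-\ell/4}$. For $u\in L^2(U_2)\cap\Dom(\dbar)$, let $w_i$ be the component of $u$ orthogonal to $A^2(D_{s_i})$ for this norm, and define the hermitian seminorms
\[
[u]_i^2=\norm{w_i}_i^2+e^{(4k-i)/2}\|\dbar u\|_i^2 .
\]
As $i$ increases, the domains shrink and the functions $\vp_{s_i}$ increase. Hence $[u]_{i+1}\le[u]_i$. By convexity of $t_+^4$, we have $\vp_{s_{i+1}}-\vp_{s_i}\ge\frac12$ where $\rho\ge s_i+\sigma/2$. Thus \eqref{eq:layer} gives
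\begin{equation}\label{eq:contract}
[u]_{i+1}^2\le\big(e^{-1/2}+\tfrac1{100}\big)[u]_i^2\le e^{-0.48}[u]_i^2
\end{equation}
on a subspace of codimension at most $N_0$.

Let $N=16N_0$. We claim that the hermitian form $e^{1.8k}[\,\cdot\,]_{4k}^2-[\,\cdot\,]_0^2$ is not positive definite on any space of dimension $N$. If it were, each $[\,\cdot\,]_i$ would be a norm on that space. Their Gram determinants $G_i$ in a fixed basis would satisfy $G_{4k}>e^{-1.8kN}G_0$. On the other hand, monotonicity and \eqref{eq:contract} give $G_{i+1}\le e^{-0.48(N-N_0)}G_i$, and therefore $G_{4k}\le e^{-1.8kN}G_0$. This proves the claim.

Consequently, every finite dimensional subspace of $L^2(U_2)\cap\Dom(\dbar)$ has a subspace of codimension less than $N$ on which
\[
d_{U_1}(u)\le[u]_{4k}\le e^{-0.9k}[u]_0\le e^{-0.9k}\norm{u}_{U_2}+e^{0.1k}\|\dbar u\|_{U_2}.
\]
The first inequality holds because $\vp_{s_{4k}}=0$ on $U_1$.

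\textbf{Step 3:} Apply Proposition \ref{prop:amplify} with $U_0=\Om_a$, $U_3=\Om_b$, $\delta=\ell/C$, and $m=\lceil N^{1/n}\rceil\le C\eps^{1/n}\lambda$. The factor that we lose is at most
\[
\exp(C\eps^{1/n}k\ell^{-2})=\exp(Cc_1^{1/n}k).
\]
This is at most $e^{0.15k}$ when $c_1$ is small, which completes the proof.
\end{proof}

To pass from compact subsets to the whole domain, we use a version of the Behnke--Stein theorem. We include its short proof.

\begin{lem}\label{lem:Runge}
Let a bounded open set $\Om$ be the increasing union of open sets $\Om_j$, and let $K\subset\Om$ be compact. If $j$ is large, then every $h\in\OO(\Om_j)$ is a uniform limit on $K$ of functions in $\OO(\Om)$.
\end{lem}

\begin{proof}
The inclusions extend to maps $X_j\to X_{j+1}$ of the envelopes over $\C^n$. Let $X$ be the direct limit. Two sections of a Riemann domain over a connected set coincide if they agree at one point. This shows that $X$ is Hausdorff, so it is a Riemann domain containing $\Om$. It also shows, by means of a finite cover by balls, that a neighborhood of any compact subset of $X$ lifts to $X_j$ for large $j$.

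The boundary distance of $X$ is therefore the increasing limit of the boundary distances of the $X_j$. Minus its logarithm is plurisubharmonic, and so $X$ is Stein. Lift a neighborhood of the $\OO(X)$-hull of $K$ to $X_j$. After increasing $j$, the lift agrees with the inclusion $\Om_j\subset X_j$ on $K$. Each $h\in\OO(\Om_j)$ now extends from $K$ to a neighborhood of the hull, and the Oka--Weil theorem applies.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)\Rightarrow(1)$ in Theorem \ref{thm:main}]
Assume (2), and let $a<b$ in $J$. Put $\ell_j=2^{-j/(40n)}\ell_0$, where $\ell_0$ is chosen so that $\sum_{j\ge1}\ell_j=b-a$. Let $k_0=\lceil C_0\ell_0^{-40n}\rceil+2$ and $k_j=2^jk_0$. Proposition \ref{prop:step} applies with the integer $k_j$ to any interval in $J$ of length $\ell_j$.

We may assume that $\|\dbar u\|_{\Om_b}=1$. Suppose that $j\ge1$ and $\norm{u}_{\Om_c}\le e^{k_j}$ for some $c\le b$ with $c-\ell_j\ge a$. After subtracting a holomorphic function from $u$, we obtain
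\[
\norm{u}_{\Om_{c-\ell_j}}\le2e^{k_j/4}\le e^{k_{j-1}} .
\]
We start with $c=b$ and any sufficiently large $j$, and repeat this until $j=0$. The result is $d_{\Om_a}(u)\le e^{k_0}$, which is (3) with the stated constant.

Assume (3), and let $f$ be the limit of $\dbar u_j$ in $C^\infty_{0,1}(\Om_c)$. For each $a<c$ in $\I$, the functions $u_j$ are bounded in $L^2(\Om_a)$ modulo holomorphic functions. A weak limit solves $\dbar u=f$ on $\Om_a$, and it is smooth by ellipticity. These solutions differ by holomorphic functions. By Lemma \ref{lem:Runge}, we can correct a sequence of them by elements of $\OO(\Om_c)$ so that it converges on $\Om_c$. Thus $f$ is exact.
\end{proof}

\section{Necessary Conditions for Closed Range}\label{sec:necessary}

We use the local peak functions from \cite[Section 3.5]{Hor65}. Let $p$ be a strictly pseudoconvex boundary point of an open set $D$. There is a holomorphic polynomial $F$ with $F(p)=0$ and $\re F\le-c|z-p|^2$ on $\overline D$ near $p$. Let $\chi$ be a cutoff function with small support that equals $1$ near $p$, and set $u_\lambda=\chi e^{\lambda F}$. Then there are a constant $c_0>0$ and a neighborhood $D'$ of $\overline D$ such that
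\begin{equation}\label{eq:peak}
\|\dbar u_\lambda\|_{C^N(D')}=O(e^{-c_0\lambda})\qquad\text{for every }N.
\end{equation}

\begin{lem}\label{lem:peak}
Suppose that for every compact $K\subset D$ there are $h_\lambda\in\OO(D)$ with $\norm{u_\lambda-h_\lambda}_K=O(e^{-c_0\lambda})$. Then $p$ is not an extension point.
\end{lem}

\begin{proof}
Suppose that it is. By the closed graph theorem, there are a ball $B$ centered at $p$ and a compact $K_0\subset D$ such that
\[
\sup_{B\cap D}|h|\le C\norm{h}_{K_0}\qquad\text{for all }h\in\OO(D).
\]
For some $0<c_2\le c_0$, we have $|u_\lambda|\le e^{-c_2\lambda}$ on $K_0$. Choose a closed ball $K_1\subset B\cap D$ so close to $p$ that $|u_\lambda|\ge e^{-c_2\lambda/2}$ on it. The functions $h_\lambda$ for $K=K_0\cup K_1$ satisfy $\norm{h_\lambda}_{K_0}=O(e^{-c_2\lambda})$ and $\norm{h_\lambda}_{K_1}\ge ce^{-c_2\lambda/2}$ for large $\lambda$. This is a contradiction.
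\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{thm:main}]
By \eqref{eq:open} and \eqref{eq:peak}, the hypothesis of Lemma \ref{lem:peak} holds at each strictly pseudoconvex boundary point of $\Om_c$. It holds equally well if the range is closed in $L^2$.
\end{proof}

\section{Closed Range on Circular Domains}\label{sec:circular}

\subsection{Dilations}
Given a $(0,j)$-form $v$, write its pullback under $(t,z)\mapsto tz$ as $v_t+d\bar t\wedge v'_t$, where $v_t$ and $v'_t$ are forms in $z$. Then
\begin{equation}\label{eq:Cartan}
\frac{\partial v_t}{\partial\bar t}=(\dbar v)'_t+\dbar v'_t,\qquad|v'_t(z)|\le|t|^{j-1}|z|\,|v(tz)| .
\end{equation}
The next lemma is classical for functions.

\begin{lem}\label{lem:star}
Let $D$ be an open set that is star-shaped about $0$. Every smooth $\dbar$-closed $(0,j)$-form $f$ on $D$ is a limit in $C^\infty_{0,j}(D)$ of $\dbar$-closed forms on $\C^n$.
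\end{lem}

\begin{proof}
Let $S$ be a current with compact support in $D$ that annihilates the closed forms on $\C^n$. It then annihilates every form that is exact near its support. By \eqref{eq:Cartan}, the function $t\mapsto S(f_t)$ is holomorphic near $[0,1]$. For small $|t|$, the form $f_t$ is closed on a ball containing $\supp S$, so there it is exact or a limit of polynomials. Thus $S(f_t)=0$ for small $|t|$, and hence $S(f)=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

Now let $\Om$ be a smooth complete circular domain. We identify $\OO(k)$-valued $(0,j)$-forms on $\PP$, for $k\ge0$ and $j\le n-1$, with the forms $w$ on $\C^n\setminus\{0\}$ such that $w_t=t^kw$ and $w'_t=0$. The euclidean norm $|w(z)|$ is comparable to $\rho(z)^{k-j}|w([z])|$, uniformly in $k$. Taking all radii in $[\frac12,2]$, we have
\begin{equation}\label{eq:homog}
\norm{w}_{a\Om}\le Ca^k\norm{w}_\PP .
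\end{equation}

Fix $r<r'$ and a cutoff function $\chi$ in $\rho$ that equals $1$ on $r\Om$ and has compact support in $r'\Om$. For $z\ne0$, define
\[
Tv=-\frac1\pi\int_\C\frac{v'_t}{t-1}\,dA(t),\qquad R_ku=-\frac1\pi\int_\C t^{-k-1}(\dbar\chi\wedge u)'_t\,dA(t).
\]

\begin{lem}\label{lem:Taylor}
Let $u$ be a $(0,j)$-form on $r'\Om$ with $j\le n-1$. Then $R_ku$ is an $\OO(k)$-valued form on $\PP$, and
\[
\dbar R_ku=R_k\dbar u,\qquad\norm{R_ku}_\PP\le Cr^{-k}\norm{u}_{r'\Om}.
\]
If $u$ is $\OO(k)$-valued, then $R_ku=u$. If $u$ is $C^1$ and $a<r$, then
\begin{equation}\label{eq:Taylor}
u=\sum_{k\ge0}R_ku+\dbar T(\chi u)+T(\chi\dbar u)\qquad\text{in }L^2_{0,j}(a\Om).
\end{equation}
Moreover, $\norm{T(\chi v)}_{a\Om}\le C\sup_{r'\Om}|v|$ for every form $v$.
\end{lem}

\begin{proof}
We have $(v'_t)_s=\bar s\,v'_{st}$ and $(v'_t)'_s=0$, so a change of variables shows that $R_ku$ is $\OO(k)$-valued. When $\rho(z)=1$, its integrand is supported in $r\le|t|\le r'$, which gives the bound. The commutation with $\dbar$ follows from \eqref{eq:Cartan} for $v=\dbar\chi\wedge u$, since $t^{-k-1}$ is holomorphic there. If $u$ is $\OO(k)$-valued, then $(\dbar\chi\wedge u)'_t=t^ku\,\partial\chi(tz)/\partial\bar t$, and the Cauchy--Pompeiu formula gives $R_ku=u$.

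The same formula, applied to $t\mapsto(\chi u)_t$ at $t=1$, and \eqref{eq:Cartan} give
\[
\chi u=\dbar T(\chi u)+T(\chi\dbar u)+T(\dbar\chi\wedge u)
\]
away from the origin. If $\rho(z)<a$, then $|t|>r/a$ in the last integral, and we expand $(t-1)^{-1}=\sum t^{-k-1}$. This yields \eqref{eq:Taylor} away from the origin. By \eqref{eq:Cartan}, $|T(\chi v)(z)|\le C|z|^{1-n}\sup|v|$, which is square integrable.

Finally, singularities of order $|z|^{1-n}$ do not contribute to $\dbar$ in the sense of distributions. Hence \eqref{eq:Taylor} holds across the origin, and the pullback of forms from $\PP$ commutes with $\dbar$ on all of $\C^n$.
\end{proof}

\subsection{Small eigenvalues}
Let $\Box_k$ be the Kodaira Laplacian on $\OO(k)$-valued forms, and put $V_j=\int_{\PP(j)}|\gamma^{n-1}|$. We use two published results.

First, by Demailly's Weyl law \cite{Dem85} and a diagonal argument, there are numbers $e_k\ge1$ with $e_k=o(k)$ such that the number of eigenvalues of $\Box_k$ in $[0,e_k]$ on $(0,j)$-forms is
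\[
V_j\,\frac{k^{n-1}}{(n-1)!}+o(k^{n-1}).
\]

Second, we use the scaling argument of Berman \cite{Ber04}. Let $w_k$ be a unit vector in the span of the corresponding eigenforms in degree $j$. Near $x\in\PP$, choose coordinates that are orthonormal at $x$ and a frame in which $\OO(1)$ has the weight $\vp_0+O(|z|^3)$, where $\vp_0=\sum\mu_i|z_i|^2$ and $\mu_1\le\dots\le\mu_{n-1}$. The coefficients of $k^{-(n-1)/2}w_k(z/\sqrt k)$ are bounded in $C^\infty_{\mathrm{loc}}$, uniformly in $k$ and $x$. Every limit is a harmonic form in $L^2(\C^{n-1},\vp_0)$. Such a form is zero unless $x\in\PP(j)$, in which case it equals
\begin{equation}\label{eq:model}
H(\bar z_1,\dots,\bar z_j,z_{j+1},\dots,z_{n-1})\,e^{\sum_{i\le j}\mu_i|z_i|^2}\,d\bar z_1\wedge\dots\wedge d\bar z_j
\end{equation}
with $H$ entire. In particular, the derivatives of $w_k$ of each fixed order are bounded by a power of $k$.

\begin{proof}[Proof of Theorem \ref{thm:circular}]
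Let $Y_k$ be the span of the eigenforms of $\dbar^*\dbar$ in degree $q$ with eigenvalues in $(0,e_k]$. Recall that $H^j(\PP,\OO(k))=0$ for $j\ge1$ and $k\ge0$, and that $\dim H^0(\PP,\OO(k))\sim k^{n-1}/(n-1)!$. Taking the alternating sum of the eigenvalue counts in degrees $0,\dots,q$, we obtain
\[
\dim Y_k=(-1)^q\Big(\int_{\PP(0)\cup\dots\cup\PP(q)}\gamma^{n-1}-1\Big)\frac{k^{n-1}}{(n-1)!}+o(k^{n-1}).
\]
Thus (3) is equivalent to $\dim Y_k=o(k^{n-1})$.

To prove (4), we need only consider large $k$ with $\tau_k\le1$. For these $k$, let $w_k\in Y_k$ be a unit eigenform with eigenvalue $\tau_k^2$. Then $\dbar w_k/\tau_k$ is also a unit eigenform of $\Box_k$. Both extend to $\C^n$ with as many continuous derivatives as we wish once $k$ is large. Given $a_1<a_0$, use Lemma \ref{lem:Taylor} with $r=a_1$ and $r'=a_0$. If $f$ is closed on $a_0\Om$, then $R_kf$ is closed and hence orthogonal to $w_k$. Therefore $1\le\norm{R_k(w_k-f)}_\PP$, and
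\begin{equation}\label{eq:lower}
d_{a_0\Om}(w_k)\ge c\,a_1^k .
\end{equation}

$(3)\Rightarrow(4)$. Fix $a_1<a_0<a<r<r'<b$. Let $u$ be a $C^1$ $(0,q)$-form on $r'\Om$ such that $R_ku\perp Y_k$ for all $k\le K$. This is a set of $o(K^n)$ linear conditions. For $k\le K$, the distance from $R_ku$ to the closed forms is then at most $\|R_k\dbar u\|_\PP$. By \eqref{eq:homog} and Lemma \ref{lem:Taylor},
\[
d_{a\Om}(u)\le C\Big((a/r)^K\sup_{r'\Om}|u|+\sup_{r'\Om}|\dbar u|\Big).
\]
Proposition \ref{prop:amplify} with $m=o(K)$ removes the linear conditions. That is, every $C^1$ form $u$ on $b\Om$ satisfies
\[
d_{a_0\Om}(u)\le e^{o(K)}\Big((a/r)^K\sup_{b\Om}|u|+\sup_{b\Om}|\dbar u|\Big).
\]
Take $u=w_k$ and $K=Lk$, where $L$ is a fixed integer with $(a/r)^Lb<a_1$. By \eqref{eq:lower},
\[
a_1^k\le e^{o(k)}b^k\big((a/r)^{Lk}+\tau_k\big),
\]
so $\tau_k\ge e^{-o(k)}(a_1/b)^k$. Since $a_1/b$ can be arbitrarily close to $1$, (4) follows.

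$(4)\Rightarrow(3)$. Let $S_k(x)$ be the maximum of $k^{1-n}|w(x)|^2$ over the unit vectors $w\in Y_k$. These functions are uniformly bounded, and $\dim Y_k\le Ck^{n-1}\int_\PP S_k$. It suffices to show that $S_k(x)\to0$ for each $x$. The scaling argument gives this when $x\notin\PP(q)$.

For $x\in\PP(q)$, take a cutoff function $\chi$ with small support that equals $1$ near $x$, and set
\[
u_k=k^{(n-1)/2}\chi\,e^{k\sum_{i\le q}\mu_i|z_i|^2}\,d\bar z_1\wedge\dots\wedge d\bar z_q .
\]
Its pointwise norm is at most $Ck^{(n-1)/2}e^{-ck|z|^2}$, and $\dbar u_k=0$ where $\chi=1$. Thus $\|\dbar u_k\|_\PP$ is exponentially small. By (4), the distance from $u_k$ to the closed forms tends to zero. The closed forms are orthogonal to $Y_k$, so $(w,u_k)\to0$ uniformly over the unit vectors $w\in Y_k$. For any scaling limit \eqref{eq:model} of such vectors, this says that $\int He^{-\sum|\mu_i||z_i|^2}\,dV=0$. By the mean value property, $H(0)=0$. Hence $S_k(x)\to0$.

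$(4)\Rightarrow(2)$. Let $f$ be a smooth closed $(0,q+1)$-form on $\Om$, and let $a<r<r'<1$. Each $R_kf$ is closed, so $R_kf=\dbar g_k$ on $\PP$ with $\norm{g_k}_\PP\le C\tau_k^{-1}r^{-k}$. By (4) and \eqref{eq:homog}, the form $\sum g_k+T(\chi f)$ converges in $L^2(a\Om)$. By \eqref{eq:Taylor}, it is a primitive of $f$. The Dolbeault isomorphism gives a smooth primitive on $a\Om$ for every $a<1$. Lemma \ref{lem:star} allows us to correct a sequence of these primitives so that it converges on $\Om$.

$(2)\Rightarrow(1)\Rightarrow(4)$. The first implication is clear. Assume (1), and let $a_1<a_0<1$. After mollification, \eqref{eq:open} applies to $w_k$ for large $k$. With \eqref{eq:lower}, it gives
\[
c\,a_1^k\le C\|\dbar w_k\|_{C^N(\Om)}\le Ck^{N'}\tau_k
\]
for some fixed $N'$. Letting $a_1\to1$ yields (4). The same argument works if the range is closed in $L^2$.
\end{proof}

\section{Applications}\label{sec:apps}

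\subsection{Star-shaped Domains}
\begin{proof}[Proof of Corollary \ref{cor:star}]
The dilates of $\Om$ are the sublevel sets of its Minkowski functional, so they form a $C^3$ family. Tightness and closed range are both invariant under dilation. By Theorem \ref{thm:main}, $\Om$ is tight if and only if $\dbar$ has closed range on $C^\infty(\Om)$. By Lemma \ref{lem:star}, this range is always dense in the closed $(0,1)$-forms.
\end{proof}

\subsection{Estimates at Level $n-2$}
\begin{proof}[Proof of Corollary \ref{cor:dual}]
Write $G_c=\C^n\setminus\overline\Om_c$ and $dz=dz_1\wedge\dots\wedge dz_n$.

Suppose first that every $G_c$ is tight, and let $a<a_1<b$ in $\I$. For large $R$ and $c$ near $[a,b]$, the sets $G_c\cap B(0,R-c)$ form a $C^3$ family of tight sets, with parameter $-c$. Put $B=B(0,R-a)$ and $B'=B(0,R-a_1)$.

Let $\beta$ be a smooth $(0,1)$-form with compact support in $\Om_a$. By H\"ormander's theorem on $B$, we can write $\beta=\beta'+\dbar v$ with $v\in L^2(B)$ and $\norm{\beta'}_B\le C\|\dbar\beta\|$. On $G_a\cap B$ we have $\dbar v=-\beta'$. Theorem \ref{thm:main} therefore gives a holomorphic function $h$ on $G_{a_1}\cap B'$ with $\norm{v-h}_{G_{a_1}\cap B'}\le C\|\dbar\beta\|$.

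Take $\chi\in C_0^\infty(\Om_b)$ equal to $1$ near $\overline\Om_{a_1}$. The form $\beta''=\dbar(\chi v)-h\dbar\chi$ is closed and has compact support in $\Om_b$, and
\[
\beta-\beta''=\chi\beta'-(v-h)\dbar\chi .
\]
For $u\in L^2_{0,n-2}(\Om_b)\cap\Dom(\dbar)$, it follows that
\[
\Big|\int\dbar u\wedge\beta\wedge dz\Big|=\Big|\int\dbar u\wedge(\beta-\beta'')\wedge dz\Big|\le C\|\dbar u\|_{\Om_b}\|\dbar\beta\| .
\]
By the Hahn--Banach theorem, $\dbar u$ has a primitive on $\Om_a$ of norm at most $C\|\dbar u\|_{\Om_b}$. This is the required estimate.

Conversely, assume the estimates. Let $p$ be a strictly pseudoconvex boundary point of $D=G_c$, and let $u_\lambda$ and $D'$ be as in Section \ref{sec:necessary}. Choose $a'<a<c$ with $\overline{G}_{a'}\subset D'$, and $\chi\in C_0^\infty(\Om_a)$ equal to $1$ on $\Om_{a'}$. The form $\beta=u_\lambda\dbar\chi$ satisfies $\|\dbar\beta\|=O(e^{-c_0\lambda})$ by \eqref{eq:peak}. For $(0,n-2)$-forms $u$ on $\Om_c$, we have
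\[
\Big|\int u\wedge\dbar\beta\wedge dz\Big|\le C\,d_{\Om_a}(u)\|\dbar\beta\|\le C\|\dbar u\|_{\Om_c}\|\dbar\beta\| .
\]
By the Hahn--Banach theorem, there is a form $\beta_1$ supported in $\overline\Om_c$ with $\dbar\beta_1=\dbar\beta$ on $\C^n$ and $\norm{\beta_1}=O(e^{-c_0\lambda})$. The form
\[
(1-\chi)\dbar u_\lambda-\beta_1=\dbar\big((1-\chi)u_\lambda\big)+\beta-\beta_1
\]
is closed, is supported in a fixed ball, and has norm $O(e^{-c_0\lambda})$. The Cauchy transform in $z_1$ provides a primitive $v_\lambda$ with the same bound on compact sets. Then $u_\lambda-v_\lambda$ is holomorphic on $G_c$, and Lemma \ref{lem:peak} shows that $p$ is not an extension point.
\end{proof}

\subsection{Examples}
We conclude with tight domains on which the Levi form changes sign.

\begin{prop}\label{prop:example}
Let $n\ge3$, and let $\phi$ be a smooth plurisubharmonic exhaustion function on $\C^{n-1}$. Put $\rho(z,w)=\phi(z)^2+|w|^2$ on $\C^{n-1}\times\C$. For every regular value $c$ of $\rho$, the operator $\dbar$ has closed range on $C^\infty(\{\rho<c\})$. The domain
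\[
\Om=\big\{(|z|^2-\tfrac12)^2+|w|^2<1\big\}
\]
has $H^{0,1}(\Om)=0$, but it is not pseudoconvex and admits no family of strong closed range estimates for any $1\le q\le n-1$.
\end{prop}

\begin{proof}
Since $n-1\ge2$, at each point there is a vector $v\ne0$ with $\partial\phi(v)=0$. The vector $(v,0)$ is complex tangent to the level set of $\rho$, and the Levi form on it is $2\phi\,\ddbar\phi(v,\bar v)$. Hence $\phi>0$ at every strictly pseudoconvex boundary point. Near such a point, $\{\rho<c\}$ coincides with the larger pseudoconvex set $\{\phi_+^2+|w|^2<c\}$, so the point is not an extension point. The regular values of $\rho$ form an open set, and Theorem \ref{thm:main} applies.

For $\phi=|z|^2-\frac12$, the radial derivative $4|z|^2\phi+2|w|^2$ of $\rho$ is positive on $\partial\Om$, and $\rho(0)<1$. Thus $\Om$ is strictly star-shaped, and $H^{0,1}(\Om)=0$ by Corollary \ref{cor:star}. The boundary of $\Om$ is connected. The Levi form is negative definite where $z=0$ and positive definite where $|z|^2>\frac12$. Neither alternative of \cite[Theorem 1.1]{HaRa19} can therefore hold.
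\end{proof}

When $n=3$, the Levi form of this domain has one positive and one negative eigenvalue wherever $\frac14<|z|^2<\frac12$. H\"ormander's necessary condition for \eqref{eq:basic} with $q=1$ thus fails on an open set, although $\dbar u=f$ is solvable for every closed $(0,1)$-form $f$ on $\Om$.

\end{document}
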